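\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\IH}{\mathcal{I}_H}
\newcommand{\IA}{\mathcal{I}_\alpha}
\newcommand{\IB}{\widehat{\mathcal{I}}_\alpha}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bPi}{\boldsymbol{\Pi}^0}
\newcommand{\bSi}{\boldsymbol{\Sigma}^0}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Topological type and Polish metrics for interval partitions]{Topological type and Polish metrics for\\ interval partitions with diversity}
\author{Claude}
\date{Autonomous unpublished manuscript}

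\begin{abstract}
Forman, Pal, Rizzolo and Winkel proved that interval partitions with $\alpha$-diversity form a Lusin space under their diversity metric. We identify this space: it is homeomorphic to $c_0$ with the product topology, and so it is not Polish. Under the Hausdorff metric, the same set is the absorbing space of the next multiplicative Borel class. We deduce that no Polish refinement of the Hausdorff topology on this set keeps the self-similar interval partition diffusions continuous. The obstruction disappears if diversity is only required to exist at blocks and at the right endpoint. On that set we give an explicit complete separable metric that dominates the diversity metric. The diffusions are continuous in it from every initial state, and initial states converge in it if and only if the laws of the paths converge.
\end{abstract}

\maketitle

\section{Introduction}

We work in the setting of Forman, Pal, Rizzolo and Winkel \cite{FPRW}.

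\begin{definition}
An \emph{interval partition} of mass $\|\beta\|\in[0,\infty)$ is a family $\beta$ of pairwise disjoint nonempty open subintervals of $[0,\|\beta\|]$ whose lengths add up to $\|\beta\|$. Each $U\in\beta$ is a \emph{block}, and its length $|U|$ is its \emph{mass}.
\end{definition}

Let $\IH$ be the set of interval partitions. The Hausdorff distance between the null sets $C_\beta=[0,\|\beta\|]\setminus\bigcup_{U\in\beta}U$ defines a metric $d_H$ on $\IH$. For partitions that come from regenerative compositions \cite{GP} or from spines of random trees \cite{PW}, the number of small blocks grows like a power, and the constant in front measures length along the spine.

\begin{definition}
Fix $0<\alpha<1$. The \emph{diversity} of $\beta\in\IH$ up to $t\ge0$ is
\begin{equation}\label{eq:div}
 \sD_\beta(t)=\Gamma(1-\alpha)\lim_{h\downarrow0}h^\alpha\,\#\{U\in\beta\colon |U|>h,\ \sup U\le t\},
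\end{equation}
when this limit exists and is finite. We write $\beta\in\IA$ if it exists for all $t$. We write $\beta\in\IB$ if it exists for $t=\|\beta\|$ and for all $t$ that lie in a block. These values are denoted by $\sD_\beta(\infty)$ and $\sD_\beta(U)$, $U\in\beta$.
\end{definition}

Diversity is not $d_H$-continuous. The authors of \cite{FPRW} therefore introduced a stronger metric $d_\alpha$ on $\IA$. Their main results say that $(\IA,d_\alpha)$ is Lusin and that $\IA$ is Borel in $\IH$. This space then served as the state space of the diffusions of \cite{PartA,PartB}, which were extended to two parameters in \cite{FRSW}.

Our first aim is to replace ``Lusin'' and ``Borel'' by exact statements. We determine both $(\IA,d_\alpha)$ and $(\IA,d_H)$ up to homeomorphism. Neither is Polish, and they lie at different levels of the Borel hierarchy.

Our second aim is to decide whether a different metric could provide the diffusions with a Polish state space on which diversity is continuous. On $\IA$ this is impossible. On $\IB$ it is achieved by comparing block counts at all scales $h$ at once, and not only in the limit \eqref{eq:div}.

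Section \ref{sec:results} defines the metrics, states the results and relates them to earlier work. The proofs are in Section \ref{sec:proofs}.

\section{Metrics, diffusions and main results}\label{sec:results}

Blocks are ordered from left to right, and the symbol $\infty$ comes after all of them. We write $c\beta$ for $\beta$ scaled by $c\ge0$, and $\star$ for concatenation.

All our metrics are instances of one construction, which for real marks is that of \cite{FPRW}. Let $E$ be a separable Banach space. An \emph{$E$-marked partition} is a pair $(\beta,f)$ with $\beta\in\IH$ and $f\colon\beta\cup\{\infty\}\to E$. A \emph{correspondence} between $(\beta,f)$ and $(\gamma,g)$ matches blocks $U_1<\dots<U_n$ of $\beta$ with blocks $V_1<\dots<V_n$ of $\gamma$, where $n\ge0$. Its \emph{distortion} is the largest of
\begin{enumerate}
\item[(i)] $\sum_j\big||U_j|-|V_j|\big|+\|\beta\|-\sum_j|U_j|$,
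\item[(ii)] $\sum_j\big||U_j|-|V_j|\big|+\|\gamma\|-\sum_j|V_j|$,
\item[(iii)] $\max_j\|f(U_j)-g(V_j)\|_E$,
\item[(iv)] $\|f(\infty)-g(\infty)\|_E$.
\end{enumerate}
Let $d_E$ be the infimum of the distortions. For $E=\{0\}$ this is the metric $d_H'$, which is complete and generates the same separable topology as $d_H$ \cite[Theorem 2.2]{FPRW}. For $E=\mathbb R$ and marks $\sD_\beta$ it is $d_\alpha$, which thus makes sense on all of $\IB$. The completion of $(\IA,d_\alpha)$ found in \cite{FPRW} is the space $\cJ$ of real-marked partitions whose marks are nonnegative and nondecreasing.

For $h>0$, $\beta\in\IH$ and $U\in\beta\cup\{\infty\}$, put
\[
 \phi_h(x)=h^\alpha\big(1-e^{-x/h}\big),\qquad
 \Phi_\beta(h,U)=\sum_{V\in\beta\colon V<U}\phi_h(|V|),\qquad
 \Phi_\beta(h)=\Phi_\beta(h,\infty).
\]
These are normalized Poissonized block counts, as in the occupancy problem \cite{Karlin,GHP}. If $\beta\in\IB$, they extend continuously to $h=0$ by $\Phi_\beta(0,U)=\sD_\beta(U)$; see Lemma \ref{lem:counts}.

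\begin{definition}
For $\beta,\gamma\in\IB$, let $\rho_\alpha(\beta,\gamma)$ be the distance $d_{C[0,1]}$ between $\beta$ and $\gamma$, equipped with the marks $U\mapsto\Phi_\beta(\,\cdot\,,U)$ and $V\mapsto\Phi_\gamma(\,\cdot\,,V)$.
\end{definition}

We denote Borel classes as in \cite{Kechris}, so that $\bPi_3=F_{\sigma\delta}$ and $\bPi_4=G_{\delta\sigma\delta}$. For $k\ge3$, let $\Omega_{k-1}$ be the Bestvina--Mogilski absorbing space \cite{BM} for the absolute $\bPi_k$ spaces. We recall how to recognize it in Section \ref{sec:type}. The space $\Omega_2$ is homeomorphic to $c_0=\{x\in\mathbb R^{\mathbb N}\colon x_n\to0\}$ with the \emph{product} topology \cite{DMM,BRZ}.

\begin{theorem}\label{thm:type}
\begin{enumerate}
\item[(a)] $(\IA,d_\alpha)$ is homeomorphic to $\Omega_2$. It is $\bPi_3$ and not $\bSi_3$ in its completion $\cJ$.
\item[(b)] $(\IA,d_H)$ is homeomorphic to $\Omega_3$. It is $\bPi_4$ and not $\bSi_4$ in $\IH$.
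\item[(c)] Both spaces are meagre in themselves, while $\cJ$ and $\IH$ are homeomorphic to $\ell^2$.
\end{enumerate}
\end{theorem}

This sharpens \cite[Theorems 2.2(d) and 2.3(b),(d)]{FPRW}. In particular, no metric equivalent to $d_\alpha$ is complete. By Preiss's theorem \cite{Preiss}, Prokhorov's theorem holds in a metrizable Lusin space only if the space is Polish. So $(\IA,d_\alpha)$ carries a weakly compact set of probability measures that is not tight. The metric $\rho_\alpha$ does not have these defects. Let $\mu^h_\beta$ be the measure on $C_\beta$ that gives mass $\Phi_\beta(h,U)$ to the left of each $U\in\beta\cup\{\infty\}$, and let $d_P$ be the Prokhorov metric.

\begin{theorem}\label{thm:polish}
\begin{enumerate}
\item[(a)] $(\IB,\rho_\alpha)$ is a complete separable metric space in which $\IA$ is dense.
\item[(b)] We have $\rho_\alpha\ge d_\alpha$, and $\rho_\alpha$, $d_\alpha$ and $d_H$ have the same Borel sets in $\IB$.
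\item[(c)] A set $K\subset\IB$ is relatively compact under $\rho_\alpha$ if and only if
\[
 \sup_{\beta\in K}\|\beta\|<\infty\qquad\text{and}\qquad\lim_{h\downarrow0}\,\sup_{\beta\in K}d_P(\mu_\beta^h,\mu_\beta^0)=0.
\]
\end{enumerate}
\end{theorem}

Every Borel set admits some finer Polish topology \cite[Theorem 13.1]{Kechris}, so what matters is whether such a topology suits the diffusions. Fix $\theta\ge0$. Let $\eta^{(\theta)}$ be a Poisson--Dirichlet$(\alpha,\theta)$ interval partition \cite{GP,PW} scaled by an independent Gamma$(\theta,1)$ variable, with $\eta^{(0)}=\emptyset$. Given $\beta\in\IH$ and $y>0$, take independent $K_U\sim\mathrm{Poisson}(|U|/y)$, $U\in\beta$. If $K_U=0$, put $L_U=0$ and $\gamma_U=\emptyset$. Otherwise put $\gamma_U=\{(0,L_U)\}\star y\eta_U$, where $L_U/y\sim\mathrm{Gamma}(K_U-\alpha,1)$ and $\eta_U$ is a copy of $\eta^{(\alpha)}$. Let $\gamma_0$ be a copy of $y\eta^{(\theta)}$. All of these are independent given $(K_U)$. Define
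\begin{equation}\label{eq:kernel}
 \kappa_y(\beta,\,\cdot\,)=\text{the law of }\ \gamma_0\star\big(\mathop{\star}_{U\in\beta}\gamma_U\big).
\end{equation}
By \eqref{eq:laplace} below, this is the kernel $\kappa^{\alpha,\theta}_{y/2}$ of \cite[Definition 1.2]{FRSW}. By \cite[Proposition 1.3]{FRSW}, these kernels are the semigroup of a $d_H$-continuous Markov process $(\beta^y,\,y\ge0)$ in $\IH$, the \emph{self-similar interval partition evolution}. We write $\bP_\beta$ for its law when $\beta^0=\beta$.

\begin{theorem}\label{thm:diff}
\begin{enumerate}
\item[(a)] If $\beta\in\IB$, then $\bP_\beta$-a.s.\ the path stays in $\IB$ and is $\rho_\alpha$-continuous on $[0,\infty)$. For every $\beta\in\IH$ the same holds on $(0,\infty)$.
\item[(b)] If $\beta\in\IH$ and $\beta^y$ is $\bP_\beta$-a.s.\ $d_\alpha$-Cauchy as $y\downarrow0$, then $\beta\in\IB$.
\item[(c)] For $\beta_n,\beta\in\IB$, the following are equivalent: {\rm(1)} $\rho_\alpha(\beta_n,\beta)\to0$; {\rm(2)} $\bP_{\beta_n}\to\bP_\beta$ weakly on $C([0,\infty),(\IB,\rho_\alpha))$; {\rm(3)} $\bP_{\beta_n}\to\bP_\beta$ weakly on $C([0,\infty),(\IB,d_\alpha))$.
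\end{enumerate}
\end{theorem}

By (b) and (c), the diffusion and the original metric $d_\alpha$ determine both the set $\IB$ and the topology of $\rho_\alpha$. For example, the partition with $n$ blocks of mass $n^{-1/\alpha}$ tends to $\emptyset$ under $d_\alpha$ but not under $\rho_\alpha$, so the corresponding path laws do not converge. Our last result shows that the passage from $\IA$ to another set cannot be avoided.

\begin{theorem}\label{thm:nogo}
Let $\tau$ be any Polish topology on $\IA$ that contains the topology of $d_H$. Then there is $\beta\in\IA$ such that, under $\bP_\beta$, the state $\beta^y$ does not $\tau$-converge to $\beta$ in probability as $y\downarrow0$.
\end{theorem}

Let us place these results. Path-continuity under $d_\alpha$ was obtained in \cite{PartA,PartB} from local times of stable processes; see also \cite{FRSW}. Our proof of Theorem \ref{thm:diff} starts from the kernel and $d_H$-continuity, and rests on the fact that $\kappa_y$ shifts the scale $h$ by $y$; see \eqref{eq:mean}. The assertion about $\IH$ in Theorem \ref{thm:type}(c) is a minor variant of a theorem of Kubi\'s and Sakai \cite{KS}. The method of absorbing sets is standard, and it has identified other hyperspaces with $c_0$ \cite{DMM,BKO}. The work here lies in finding the Borel classes and in building the required maps. A potential-theoretic obstruction to changing the topology, for a different strong Feller semigroup, appears in \cite{BCR}.

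\section{Proofs of Theorems \ref{thm:type}--\ref{thm:nogo}}\label{sec:proofs}

\subsection{Marked partitions and block counts}

\begin{lemma}\label{lem:marks}
The function $d_E$ is a complete separable metric. We have $(\beta_n,f_n)\to(\beta,f)$ if and only if $\|\beta_n\|\to\|\beta\|$, $f_n(\infty)\to f(\infty)$, and each $U\in\beta$ has \emph{partners} $U_n\in\beta_n$, for large $n$, such that
\[
 |U_n|\to|U|,\qquad f_n(U_n)\to f(U),\qquad U_n<V_n\text{ eventually whenever }U<V.
\]
In that case the endpoints of $U_n$ converge to those of $U$.
\end{lemma}

\begin{proof}
The proof of the triangle inequality in \cite[Proposition 3.1]{FPRW} uses only the triangle inequality for the marks, so it applies here. Consider a correspondence of distortion at most $\e$. By (i) and (ii), it matches every block of mass greater than $\e$, the total masses differ by at most $\e$, and so do corresponding endpoints of matched blocks. This gives the necessity of the conditions. For sufficiency and the last claim, match finitely many blocks carrying all but $\e$ of the mass of $\beta$ with their partners; the distortions have upper limit at most $\e$.

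Thus $U_n$ is eventually the block containing the midpoint of $U$. Applied to a constant sequence, this gives positive-definiteness. Finite partitions with rational masses and marks in a countable dense set are dense. If $(\beta_n,f_n)$ is Cauchy, then $\beta_n$ has a $d_H'$-limit $\beta$. Let $U\in\beta$ have partners $U_n$. For large $m,n$, a correspondence of distortion less than $|U|/4$ matches $U_m$ with a block containing the midpoint of $U$, that is, with $U_n$. Hence $f_n(U_n)$ is Cauchy, as is $f_n(\infty)$. Their limits define $f$ with $(\beta_n,f_n)\to(\beta,f)$.
\end{proof}

We identify $(\beta,f)\in\cJ$ with $(\beta,\mu)$, where $\mu$ is the finite measure on $C_\beta$ with total mass $f(\infty)$ and $\mu[0,t]=f(U)$ for $t\in U\in\beta$. The blocks are dense in $[0,\|\beta\|]$. So by Lemma \ref{lem:marks}, convergence in $\cJ$ means $d_H$-convergence of the partitions together with weak convergence of the measures. For $h>0$ we have $\mu_\beta^h=\sum_U\phi_h(|U|)\delta_{\sup U}$. We write $j_h(\beta)=(\beta,\mu_\beta^h)\in\cJ$, allowing $h=0$ if $\beta\in\IB$. The map $j_0$ is an isometry for $d_\alpha$.

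\begin{lemma}\label{lem:counts}
\begin{enumerate}
\item[(i)] The map $(\beta,h)\mapsto j_h(\beta)$ is continuous on $\IH\times(0,\infty)$.
\item[(ii)] The diversity $\sD_\beta(t)$ exists if and only if $\mu_\beta^h[0,t]$ has a finite limit as $h\downarrow0$, or equivalently along $h=1/n$. The limit is then $\sD_\beta(t)$.
\item[(iii)] We have $\beta\in\IB$ if and only if $j_{1/n}(\beta)$ converges in $\cJ$. In that case $j_h(\beta)\to j_0(\beta)$, and $\sD_\beta(t)$ exists at every $t$ that is not an atom of $\mu_\beta^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\phi_h(0)=0$ and the elementary bounds
\begin{equation}\label{eq:phi}
 |\phi_h(x)-\phi_h(x')|\le h^{\alpha-1}|x-x'|,\qquad |\partial_h\phi_h(x)|\le\phi_h(x)/h.
\end{equation}
If $N(h)$ is the count in \eqref{eq:div}, then $h^{-\alpha}\mu_\beta^h[0,t]=\int_0^\infty N(hu)e^{-u}du$. This is monotone in $h$, so it suffices to take $h=1/n$. Since $N$ is monotone, Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT} say that, for $c\in[0,\infty)$, we have $h^\alpha N(h)\to c$ if and only if $h^\alpha\int_0^\infty N(hu)e^{-u}du\to c\,\Gamma(1-\alpha)$. This is (ii); compare \cite{GHP}. Part (iii) follows from (ii) and the description of convergence in $\cJ$.
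\end{proof}

\subsection{The Borel classes}

We use the following standard fact \cite[Sections 23--24]{Kechris}.
\begin{itemize}
\item[(B)] Let $g_n$ be continuous maps between two Polish spaces. The set where $g_n$ converges is $\bPi_3$, and on this set the preimage of an open set under $\lim g_n$ is relatively $F_\sigma$. Hence, if $S$ is $\bPi_k$ with $k\ge2$, the set where $\lim g_n$ exists and lies in $S$ is $\bPi_{k+1}$.
\end{itemize}

\begin{proposition}\label{prop:upper}
The set $j_0(\IA)$ is $\bPi_3$ in $\cJ$, and $\IA$ is $\bPi_4$ in $\IH$.
\end{proposition}

\begin{proof}
The set $j_0(\IB)=\{(\beta,\mu)\colon d_P(\mu_\beta^{1/n},\mu)\to0\}$ is $\bPi_3$. It remains to impose the existence of diversity at the atoms of $\mu$. For rational $a<b$ and $\e>0$, let
\[
 G=\big\{(\beta,\mu)\in\cJ\colon\mu[a,b]<2\e,\ \ \mu\{t\}\ge\e\text{ for some }t\in[a,b]\big\}.
\]
Both $\mu[a,b]$ and $(\mu,t)\mapsto\mu\{t\}$ are upper semicontinuous, so $G$ is the intersection of an open set and a closed set. On $G$ the point $t=t(\mu)$ is unique. It is continuous, since its graph is closed. Every atom of every $\mu$ arises in this way from one of the countably many sets $G$.

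Let $\beta|_t$ be the partition with complement $\{\min(s,t)\colon s\in C_\beta\}$. It is continuous in $(\beta,t)$, and $|\Phi_{\beta|_t}(h)-\mu_\beta^h[0,t]|\le h^\alpha$. So the part of $G$ where $\sD_\beta(t(\mu))$ does not exist is the divergence set of the continuous functions $\Phi_{\beta|_{t(\mu)}}(1/n)$, which is $\bSi_3$. Removing all these sets from $j_0(\IB)$ leaves $j_0(\IA)$. This proves the first claim. The second follows from (B), applied to $g_n=j_{1/n}$.
\end{proof}

For the lower bounds we need reductions defined on the whole Hilbert cube $Q=[0,1]^{\mathbb N}$. We start with a version of the classical Hahn--Sierpi\'nski description of convergence sets.

\begin{lemma}\label{lem:w}
Let $A\subset Q$ be $\bSi_3$. There are continuous $w_n\colon Q\to[1/n,1]$, $n\ge1$, with the following properties. If $x\notin A$, then $w_n(x)\to0$. If $x\in A$, then there is $c>0$ such that $w_n(x)\le c$ eventually and $w_n(x)=c$ infinitely often.
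\end{lemma}

\begin{proof}
Write $A=\bigcup_{k\ge1}\bigcap_{j\ge1}O_{k,j}$ with open sets $O_{k,j}=\{g_{k,j}>0\}$ that decrease in $j$, where $g_{k,j}\colon Q\to[0,1]$ is continuous. Let $\chi\colon\mathbb R\to[0,1]$ be continuous, compactly supported and equal to $1$ on $[0,1]$. For $i\ge1$, put $v_{k,j,i}=k^{-1}\chi(1/g_{k,j}-i)$ on $O_{k,j}$ and $v_{k,j,i}=0$ elsewhere. These functions are continuous. Fix $k$. If $x\in\bigcap_jO_{k,j}$, then infinitely many $v_{k,j,i}(x)$ equal $1/k$. Otherwise only finitely many are nonzero. Enumerate all these functions as $(v_n)$ and put $w_n=\max(v_n,1/n)$. For $x\in A$, take $c=1/k$ for the least $k$ with $x\in\bigcap_jO_{k,j}$.
\end{proof}

The next lemma turns a $\bSi_3$ condition into the question of whether a convergent sequence approaches its limit from the left. Its proof is a continuous form of the ``true stages'' argument from computability theory.

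\begin{lemma}\label{lem:side}
Let $A\subset Q$ be $\bSi_3$. There are continuous $s_m\colon Q\to[0,1]$ converging pointwise to a function $r$, with the following properties. If $x\in A$, then $s_m(x)\le r(x)$ eventually. If $x\notin A$, then each of $s_m(x)\le r(x)$ and $s_m(x)\ge r(x)+2^{-m}$ holds infinitely often.
\end{lemma}

\begin{proof}
With $w_n$ as in Lemma \ref{lem:w}, put $W_l=\sup_{i>l}w_i$ and
\[
 r_n=\sum_{l=0}^{n-1}2^{-l-1}\max_{l<i\le n}w_i,\qquad r=\sum_{l=0}^\infty2^{-l-1}W_l,\qquad
 s_{2n-1}=r_n,\qquad s_{2n}=r_n+2^{-n}w_n.
\]
Then $r_n\uparrow r$, so $s_m\to r$, and $s_m\le r$ for odd $m$. If $x\in A$, then $W_l\ge c$ for all $l$. Hence $r-r_n\ge2^{-n}c\ge2^{-n}w_n$ eventually.

If $x\notin A$, then $W_l\downarrow0$ and $W_l\ge1/(l+1)$. So $W_{n-1}-W_n\ge2^{-n}$ for infinitely many $n$. For such $n$ we have $w_n=W_{n-1}$, and therefore $\max_{l<i\le n}w_i=W_l$ for every $l<n$. It follows that $r-r_n\le2^{-n}W_n$, and $s_{2n}-r\ge2^{-n}(w_n-W_n)\ge2^{-2n}$.
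\end{proof}

\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item[(i)] If $A\subset Q$ is $\bPi_3$, there is a continuous $R\colon Q\to\IH$ such that $x\in A$ if and only if $\sD_{R(x)}(\infty)$ exists and equals $0$.
\item[(ii)] If $A\subset Q$ is $\bPi_4$, there is a continuous $R\colon Q\to\IH$ with $R^{-1}(\IA)=A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Lemma \ref{lem:w} to $Q\setminus A$. Let $R(x)$ consist of $2^n$ blocks of mass $w_n(x)2^{-n/\alpha}$, for $n=1,2,\dots$ in turn. This is continuous because $\sum2^{n-n/\alpha}<\infty$. If $w_n(x)\le\e$ eventually, the number $N(h)$ of blocks of mass greater than $h$ is at most $2(\e/h)^\alpha+O(1)$. If $w_n(x)>\e$, then $h^\alpha N(h)\ge\e^\alpha$ at $h=\e2^{-n/\alpha}$. So $h^\alpha N(h)\to0$ if and only if $w_n(x)\to0$.

(ii) Suppose first that $A$ is $\bSi_3$, and take $s_m$ and $r$ from Lemma \ref{lem:side}. For $m\ge1$, let \emph{batch $m$} be the finite partition with masses $k^{-1/\alpha}$, $2^{m-1}\le k<2^m$. Put $\delta_m=2^{-m-1}$, and give each \emph{site} $v\in\delta_m\mathbb Z$ the weight
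\[
 \lambda_{m,v}(x)=\big(1-|v+\delta_m-s_m(x)|/\delta_m\big)^+ .
\]
For each $m$ these weights add up to $1$. At most two are nonzero, and their sites lie in $(s_m(x)-2^{-m},s_m(x))$. Cut batch $m$ into consecutive pieces with lengths proportional to the weights, in the order of the sites. This splits at most one block of the batch. Let $R(x)$ be the concatenation of all pieces of all batches, in the lexicographic order of the pairs $(v,m)$.

This order does not depend on $x$. Each batch uses only finitely many sites as $x$ varies, each piece is $d_H$-continuous in $x$, and the masses of the batches are summable. Hence $R$ is a uniform limit of continuous maps. The number of blocks of $R(x)$ of mass greater than $h$ is $h^{-\alpha}+O(\log(1/h))$ as $h\downarrow0$, and it never exceeds $2h^{-\alpha}$.

The sets $\{U\colon\sup U\le t\}$ are exactly the initial segments of a partition. Let $x\in A$. All but finitely many blocks have sites below $r(x)$, and the sites tend to $r(x)$. So an initial segment is finite if it omits a block with site below $r(x)$, and cofinite otherwise. In both cases \eqref{eq:div} exists, and so $R(x)\in\IA$.

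Let $x\notin A$. Let $N(h)$ count the blocks of mass greater than $h$ in the initial segment given by the sites below $r(x)$. With $h_m=2^{-m/\alpha}$, the unsplit blocks with masses in $(h_m,h_{m-1}]$ are those of batch $m$. Thus
\[
 N(h_m)-N(h_{m-1})=\begin{cases}2^{m-1}+O(m)&\text{if }s_m(x)\le r(x),\\ O(m)&\text{if }s_m(x)\ge r(x)+2^{-m}.\end{cases}
\]
Both cases occur infinitely often. So $2^{-m}N(h_m)$ does not converge, and $R(x)\notin\IA$.

Finally, let $A=\bigcap_jA_j$ with $\bSi_3$ sets $A_j$ and associated maps $R_j$. Then $R=2^{-1}R_1\star2^{-2}R_2\star\cdots$ is continuous. Its $j$th factor has at most $2^{1-j\alpha}h^{-\alpha}$ blocks of mass greater than $h$. By dominated convergence, $R(x)\in\IA$ if every $R_j(x)\in\IA$. The converse follows by taking differences of counts.
\end{proof}

\subsection{The homeomorphism types}\label{sec:type}

All spaces here are separable and metrizable, and AR stands for absolute retract. We follow \cite{BRZ}. A set $X\subset M$ is \emph{homotopy dense} if there is a continuous $H\colon M\times[0,1]\to M$ with $H(z,0)=z$ and $H(z,t)\in X$ for $t>0$. Homotopy dense subsets of ARs are ARs. A closed subset of an AR $M$ is a \emph{$Z$-set} if every map $Q\to M$ can be uniformly approximated by maps that miss it; equivalently, its complement is homotopy dense. A space $M$ has the \emph{strong discrete approximation property} (SDAP) if, for all continuous $u_n\colon Q\to M$, $n\ge1$, and $\e\colon M\to(0,1]$, there are continuous $v_n$ with $d(u_n,v_n)<\e\circ u_n$ whose images are disjoint and form a locally finite family.

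Toru\'nczyk's theorem \cite{Tor} says that a Polish AR with SDAP is homeomorphic to $\ell^2$. Compact subsets of $\ell^2$ are $Z$-sets. We also need the following criterion. It combines the passage from strongly universal pairs to strongly universal spaces (\cite[Theorem 3.1]{BC}, \cite[Theorem 1.7.9]{BRZ}) with the uniqueness theorem for absorbing spaces \cite[Theorem 3.1]{BM}.

\medskip\noindent\textbf{Recognition criterion.}
\emph{Let $k\ge3$, let $M$ be homeomorphic to $\ell^2$, and let $X\subset M$ be a homotopy dense $\bPi_k$ set that has SDAP and is a countable union of $Z$-sets of $X$. Then $X$ is homeomorphic to $\Omega_{k-1}$, provided that the following holds.}
\begin{itemize}
\item[(U)] \emph{Let $K\subset Q$ be compact, $A\subset K$ a $\bPi_k$ set and $B\subset K$ closed. Let $u\colon K\to M$ be continuous and injective on $B$, with $B\cap u^{-1}(X)=B\cap A$. Then $u$ is a uniform limit of embeddings $v\colon K\to M$ with $v|_B=u|_B$ and $v^{-1}(X)=A$.}
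\end{itemize}

In this subsection, $(M,X,k)$ is either $(\cJ,j_0(\IA),3)$ or $(\IH,\IA,4)$, and $d$ is $d_{\mathbb R}$ or $d_H'$, respectively. For $\eta\in\IH$ and $z\in M$, we form $\eta\star z\in M$ by concatenation, giving the blocks of $\eta$ the mark $0$ if $M=\cJ$. This operation is jointly continuous, and $d(\eta\star z,z)\le\|\eta\|$. If $z\in X$, then
\begin{equation}\label{eq:prefix}
 \eta\star z\in X\iff\begin{cases}\sD_\eta(\infty)\text{ exists and equals }0&\text{when }M=\cJ,\\ \eta\in\IA&\text{when }M=\IH.\end{cases}
\end{equation}

\begin{lemma}\label{lem:hd}
The space $M$ is an AR, and $X$ is homotopy dense in $M$.
\end{lemma}

\begin{proof}
The nonempty compact null subsets of $\mathbb R$ form a space homeomorphic to $\ell^2$ \cite{KS}, and $C\mapsto C-\min C$ retracts it onto $\IH$. So $\IH$ is an AR. The convex set $\mathcal M$ of finite measures on $[0,\infty)$, with the weak topology, is an AR by Dugundji's extension theorem. The marks $f(U)=|U|^{-1}\int_U\mu[0,t]\,dt$ and $f(\infty)=\mu[0,\infty)$ define a retraction of $\IH\times\mathcal M$ onto $\cJ$, which is continuous by Lemma \ref{lem:marks}. So $\cJ$ is an AR.

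For $M=\IH$, let $H(\beta,t)$ be obtained by changing each mass $|U|$ to $(|U|-t)^+$. This is continuous by Lemma \ref{lem:marks}, and it is a finite partition for $t>0$.

For $M=\cJ$, fix an equidistributed sequence of distinct points $u_i\in(0,1)$. Let $z=(\beta,f)$, $D=f(\infty)$ and $t>0$. Shrink the blocks of $\beta$ as before, keeping their marks. For each $i\ge1$, add a new block with mark $Du_i$ and mass
\[
 a_i\min\Big\{t,\Big(\frac{D}{i\,\Gamma(1-\alpha)}\Big)^{1/\alpha}\Big\},\qquad\text{where}\quad
 a_i=1\wedge\inf_{U\in\beta}\Big(i\,|Du_i-f(U)|+\big(2-2|U|/t\big)^+\Big).
\]
Discard blocks of mass zero. Order the others by their marks, keeping the original order among old blocks. No new block is involved in a tie, since $a_i=0$ if $Du_i=f(U)$ and $|U|\ge t$. With the mark $D$ at $\infty$, this defines $H(z,t)\in\cJ$. Put $H(z,0)=z$.

If $D=0$, then $H(z,t)$ is finite with zero marks, so it lies in $X$. Let $D>0$. Only the finitely many blocks with $|U|>t/2$ affect $a_i$. So $a_i=1$ outside a set of indices of density zero. For every initial segment of $H(z,t)$ there is $c\in[0,D]$ such that the segment contains all blocks with marks below $c$ and none with marks above $c$. Its number of blocks of mass greater than $h$ is
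\[
 \#\big\{i<Dh^{-\alpha}/\Gamma(1-\alpha)\colon Du_i<c\big\}+o(h^{-\alpha})=ch^{-\alpha}/\Gamma(1-\alpha)+o(h^{-\alpha}).
\]
Thus diversity exists everywhere and agrees with the marks, that is, $H(z,t)\in X$.

We check continuity with Lemma \ref{lem:marks}. Each $a_i$ is continuous in $(z,t)$ for $t>0$, because a correspondence of small distortion matches all blocks that affect it. The new masses are locally dominated by a summable sequence, and each tends to $0$ with $t$. So the total mass is continuous. The masses and marks of individual blocks are continuous. Finally, two blocks present in a limit are either both old or have different marks, so their order is eventually correct.
\end{proof}

\begin{lemma}\label{lem:sdap}
Both $M$ and $X$ have SDAP, and $X$ is a countable union of $Z$-sets of $X$.
\end{lemma}

\begin{proof}
Let $\pi_n$ consist of one block of mass $1$ followed by $n$ blocks of mass $1/n$. Given $u_n$ and $\e$ as in the definition of SDAP, for $M$ or for $X$, put
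\[
 v_n(x)=\big(\tfrac13\e(u_n(x))\,\pi_n\big)\star u_n(x).
\]
By \eqref{eq:prefix}, $v_n$ maps into $X$ if $u_n$ does. The first two masses have ratio $n$, so the images are disjoint. Suppose that $v_{n_i}(x_i)$ converges to a point $z$ of the space, with $n_i\to\infty$. Put $\e_i=\e(u_{n_i}(x_i))$. If $\e_i$ had a limit point $c>0$, the complement of the partition underlying $z$ would contain $[c/3,2c/3]$, which is impossible. Hence $\e_i\to0$. But then $u_{n_i}(x_i)\to z$, and so $\e_i\to\e(z)>0$. This contradiction proves local finiteness.

The sets $\mathcal Z_m$ of points of $X$ whose partition satisfies $\sup_{h\le1}\Phi_\beta(h)\le m$ are closed in $X$ and cover $X$. For $0<c\le1$ we have $\Phi_{c\pi_n}(c/n)\ge(1-e^{-1})c^\alpha n^{1-\alpha}$. So for large $n$, the map $z\mapsto c\pi_n\star z$ sends $X$ into $X\setminus\mathcal Z_m$, and it moves points by at most $2c$.
\end{proof}

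\begin{proof}[Proof of Theorem \ref{thm:type}]
By Lemmas \ref{lem:hd} and \ref{lem:sdap} and Toru\'nczyk's theorem, $M$ is homeomorphic to $\ell^2$. Since $Z$-sets are nowhere dense, (c) follows. By Proposition \ref{prop:upper}, $X$ is $\bPi_k$. It is not $\bSi_k$, by Proposition \ref{prop:lower} applied to a $\bPi_k$ set that is not $\bSi_k$; when $M=\cJ$, we give $R(x)$ zero marks. It remains to verify (U).

The compact set $u(B)$ is a $Z$-set. Run a homotopy into its complement, starting from $u(x)$, for a small time that vanishes exactly when $x\in B$. This reduces us to the case $u(K\setminus B)\cap u(B)=\emptyset$.

Take $R$ from Proposition \ref{prop:lower} for the set $A$. For $x=(x_i)\in K$, let $e(x)$ consist of a block of mass $1$, then blocks of masses $2^{-i}(1+x_i)$, $i=1,2,\dots$, and then $R(x)$. The blocks before $R(x)$ have total diversity zero. With $H$ from Lemma \ref{lem:hd}, put
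\[
 F(x,t)=\big(t\,e(x)\big)\star H(u(x),t),\qquad x\in K,\ t\in[0,1].
\]
Then $F$ is continuous and $F(x,0)=u(x)$. For $t>0$, \eqref{eq:prefix} shows that $F(x,t)\in X$ if and only if $x\in A$. Moreover, the first block of $F(x,t)$ determines $t$, and the following blocks determine $x$.

The function $\omega(t)=t+\max\{d(F(x,s),u(x))\colon x\in K,\ s\le t\}$ is continuous and strictly increasing, with $\omega(0)=0$. For $0<\e\le1$, put
\[
 t(x)=\omega^{-1}\Big(\tfrac12\min\big\{\e,\,d(u(x),u(B))\big\}\Big),\qquad v(x)=F(x,t(x)).
\]
Then $v$ is $\e$-close to $u$ and equals $u$ on $B$. Off $B$ we have $t(x)>0$ and $v(x)\notin u(B)$. So $v$ is injective, hence an embedding, and $v^{-1}(X)=A$.
\end{proof}

\subsection{The complete metric}

Let $q_1,q_2,\dots$ enumerate $\mathbb Q\cap[0,1]$, and put
\[
 \Lambda^q_\beta(h)=\int e^{-qt}\,\mu_\beta^h(dt),\qquad\text{so that }\Lambda^0_\beta=\Phi_\beta.
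\]

\begin{lemma}\label{lem:rho}
For $\beta_n,\beta\in\IB$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\rho_\alpha(\beta_n,\beta)\to0$.
\item[(ii)] $j_{h_n}(\beta_n)\to j_h(\beta)$ in $\cJ$ whenever $h_n\to h$ in $[0,1]$.
\item[(iii)] $\tilde\rho(\beta_n,\beta):=d_H(\beta_n,\beta)+\sum_i2^{-i}\big(1\wedge\sup_{h\le1}|\Lambda^{q_i}_{\beta_n}(h)-\Lambda^{q_i}_\beta(h)|\big)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Functions $g_n$ converge to $g$ in $C[0,1]$ if and only if $g_n(h_n)\to g(h)$ whenever $h_n\to h$. With Lemma \ref{lem:marks}, this gives (i)$\iff$(ii). It also gives (ii)$\iff$(iii), since finite measures on a common compact interval converge weakly if and only if their Laplace transforms converge at every $q_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polish}]
(a) By Lemma \ref{lem:marks}, completeness and separability follow once $\IB$ is closed among the $C[0,1]$-marked partitions. Let $(\beta,f)$ be a limit of points of $\IB$. By Lemma \ref{lem:counts}(i), $f(U)(h)=\Phi_\beta(h,U)$ for all $h\in(0,1]$ and $U\in\beta\cup\{\infty\}$. Each $f(U)$ is continuous at $0$, so $\beta\in\IB$ by Lemma \ref{lem:counts}(ii), and $f$ is its family of marks.

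For density, keep finitely many blocks of $\beta\in\IB$ that carry all but $\e$ of its mass. In each gap that they leave, rearrange the blocks by decreasing mass. Each gap has a total diversity, and its proper initial segments are now finite. So the result lies in $\IA$. The marks at the kept blocks and at $\infty$ are unchanged, so its distance from $\beta$ is at most $\e$.

(b) Evaluating the marks at $h=0$ gives $\rho_\alpha\ge d_\alpha\ge d_H'$. By the Lusin--Souslin theorem \cite[Theorem 15.1]{Kechris}, the continuous injection $(\IB,\rho_\alpha)\to\IH$ maps Borel sets to Borel sets.

(c) By Lemma \ref{lem:rho}, $(\beta,h)\mapsto\mu^h_\beta$ is continuous on $\IB\times[0,1]$. This gives necessity. Conversely, suppose that masses are bounded on $K$ and that $w(h)=\sup_Kd_P(\mu^h_\beta,\mu^0_\beta)\to0$. Since $\Phi_\beta(h)\le h^{\alpha-1}\|\beta\|$ and $|\Phi_\beta(h)-\Phi_\beta(h')|\le w(h)+w(h')$, the values $\Phi_\beta(h)$ are bounded on $K\times[0,1]$. The blocks of mass at most $h$ have total mass at most $2h^{1-\alpha}\Phi_\beta(h)$, and there are at most $\|\beta\|/h$ other blocks. So $K$ is totally bounded under $d_H'$.

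Thus any sequence in $K$ has a subsequence $(\beta_n)$ with a $d_H'$-limit $\beta\in\IH$. By Lemma \ref{lem:counts}(i), $d_P(\mu_\beta^h,\mu_\beta^{h'})\le w(h)+w(h')$ for $h,h'>0$. Hence $\beta\in\IB$ and $d_P(\mu_\beta^h,\mu_\beta^0)\le w(h)$. If $h_n\to0$, then $\limsup_nd_P(\mu_{\beta_n}^{h_n},\mu_\beta^0)\le2w(h)$ for every $h>0$. Together with Lemma \ref{lem:counts}(i), this verifies Lemma \ref{lem:rho}(ii).
\end{proof}

\subsection{The diffusions}

We need two known facts about $\eta^{(\theta)}$, $\theta>0$. First, it lies in $\IA$ a.s.\ \cite{PW}. Second, by \cite[Proposition 21]{PY}, its masses are distributed as the jumps of a subordinator with L\'evy measure
\[
 \nu(dx)=\frac{\alpha}{\Gamma(1-\alpha)}x^{-1-\alpha}e^{-x}dx,\qquad\text{for which}\quad\int\phi_h\,d\nu=(h+1)^\alpha-h^\alpha,
\]
run up to an independent Gamma$(\theta/\alpha,1)$ time. By the law of large numbers, this time is the total diversity. For $h\le1$ we have $\int\phi_h^m\,d\nu\le1$ for all $m\ge1$, so the conditional cumulants of $\Phi_{\eta^{(\theta)}}(h)$ are bounded by the Gamma time. For $h\ge1$ we have $\Phi_{\eta^{(\theta)}}(h)\le\|\eta^{(\theta)}\|$. Hence
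\begin{equation}\label{eq:etamom}
 \sup_{h>0}\bE\big[\Phi_{\eta^{(\theta)}}(h)^p\big]<\infty\qquad\text{for all }p\ge1.
\end{equation}
In the notation of \eqref{eq:kernel}, with $b=|U|$, summing over the values of $K_U$ gives
\begin{equation}\label{eq:laplace}
 \bE\big[e^{-L_U/h};K_U\ge1\big]=(1+y/h)^\alpha\big(e^{-b/(h+y)}-e^{-b/y}\big).
\end{equation}
Also, $\Phi_{y\eta_U}(h)=y^\alpha\Phi_{\eta_U}(h/y)$ has mean $(h+y)^\alpha-h^\alpha$. Therefore
\begin{equation}\label{eq:mean}
 \bE\,\Phi_{\gamma_U}(h)=(h+y)^\alpha\big(1-e^{-b/y}\big)-(h+y)^\alpha\big(e^{-b/(h+y)}-e^{-b/y}\big)=\phi_{h+y}(|U|).
\end{equation}

\begin{lemma}\label{lem:tv}
Let $\beta,\gamma\in\IH$ and $y>0$. Then $\kappa_y(\beta,\IA)=1$, and the total variation distance between $\kappa_y(\beta,\cdot)$ and $\kappa_y(\gamma,\cdot)$ is at most $2d_H'(\beta,\gamma)/y$. For $y\le1$ and $\beta\ne\emptyset$,
\begin{equation}\label{eq:cheb}
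 \bP_\beta\big(\sD_{\beta^y}(\infty)\le\Phi_\beta(y)/2\big)\le8/\Phi_\beta(y).
\end{equation}
\end{lemma}

\begin{proof}
Only finitely many $K_U$ are nonzero, so $\beta^y$ is a finite concatenation of elements of $\IA$. Its conditional law depends only on the ordered list of the nonzero $K_U$. Given a correspondence of distortion $\e$, we can couple the Poisson variables so that, with probability at least $1-2\e/y$, matched blocks have equal values and unmatched blocks have the value $0$. This proves the total variation bound. Finally, the total diversities of the $\eta_U$ are standard exponential. So $\sum_U\sD_{\gamma_U}(\infty)$ has mean $\Phi_\beta(y)$ and variance at most $2y^\alpha\Phi_\beta(y)$, and \eqref{eq:cheb} is Chebyshev's inequality.
\end{proof}

We can now prove the impossibility result. Its last step is Kuratowski's argument on generalized homeomorphisms \cite{Kur}.

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
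Suppose that the convergence holds for every $\beta\in\IA$. Choose a topological embedding $g\colon(\IA,\tau)\to Q$. It is $d_H$-Borel by the Lusin--Souslin theorem. By Lemma \ref{lem:tv}, the maps $g_n(\beta)=\int g\,d\kappa_{1/n}(\beta,\cdot)$, integrated coordinatewise, are defined and $d_H$-continuous on all of $\IH$. By assumption, $g_n\to g$ pointwise on $\IA$.

Since $\tau$ contains the Hausdorff topology, the graph $S=\{(\beta,g(\beta))\colon\beta\in\IA\}\subset\IH\times Q$ is homeomorphic to $(\IA,\tau)$. It is therefore Polish, and hence $\bPi_2$. Now $\IA$ is exactly the set of $\beta\in\IH$ for which $(\beta,g_n(\beta))$ converges to a point of $S$. By (B), $\IA$ is $\bPi_3$ in $\IH$, and so it is $\bSi_4$. This contradicts Theorem \ref{thm:type}(b).
\end{proof}

For Theorem \ref{thm:diff}, we show that the fluctuations around \eqref{eq:mean} are small uniformly in $h$.

\begin{lemma}\label{lem:moments}
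Let $p,T\ge2$. There is $C=C(\alpha,\theta,p,T)$ with the following property. Let $\beta\in\IH$, $q\in[0,1]$ and $h,y\in(0,T]$, and put $\sigma=1+\|\beta\|+\Phi_\beta(y)+\Phi_\beta(h+y)$. Then under $\bP_\beta$,
\begin{gather*}
 \|d_H(\beta^y,\beta)\|_{L^p}\le C(1+\|\beta\|)y^{1/2},\qquad\|\Phi_{\beta^y}(h)\|_{L^p}\le C\sigma,\\
 \|\Lambda^q_{\beta^y}(h)-\Lambda^q_\beta(h+y)\|_{L^p}\le C\sigma^2y^{\alpha/4}.
\end{gather*}
\end{lemma}

\begin{proof}
Realize $\beta^y$ as in \eqref{eq:kernel}, and let $m\in\{2,p\}$. The masses $\|\gamma_U\|$ are distributed as the increments, over the blocks $U$, of a compound Poisson process $Y$ with rate $1/y$ and exponential jumps of mean $y$. The inequalities of Doob and Rosenthal give
\[
 \bE\sup_{t\le b}|Y(t)-t|^m\le C\big((yb)^{m/2}+y^{m-1}b\big).
\]
Also $\bE(\|\gamma_U\|-L_U)^m\le Cy^m\bP(K_U\ge1)\le Cy^{m-1}|U|$. Hence
\begin{equation}\label{eq:L}
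 \Big(\sum_U\bE\big|L_U-|U|\big|^m\Big)^{1/m}+\|\Delta\|_{L^p}\le C(1+\|\beta\|)y^{1/2},
\end{equation}
where
\[
 \Delta=\|\gamma_0\|+\sup_U\Big|\sum_{V\le U}\big(\|\gamma_V\|-|V|\big)\Big|+\sup_U\big(\|\gamma_U\|-L_U\big).
\]
Within $\beta^y$, the right end of $\gamma_U$ and the right endpoints of all its blocks lie within $\Delta$ of $\sup U$. The blocks of $\gamma_0$ lie within $\Delta$ of $0$. The right endpoints of blocks, together with $0$, are dense in the complement of any partition. So $d_H(\beta^y,\beta)\le\Delta$, which proves the first bound. We also obtain
\begin{equation}\label{eq:split}
 |\Lambda^q_{\beta^y}(h)-S_0-S_1-S_2|\le\Delta\,\Phi_{\beta^y}(h),
\end{equation}
where $S_0=\Phi_{\gamma_0}(h)$ and
\[
 S_1=\sum_Ue^{-q\sup U}\phi_h(L_U),\qquad S_2=\sum_Ue^{-q\sup U}\mathbf 1\{K_U\ge1\}\,y^\alpha\Phi_{\eta_U}(h/y).
\]
By \eqref{eq:mean}, $\bE(S_1+S_2)=\Lambda_\beta^q(h+y)$. By \eqref{eq:etamom}, $\|S_0\|_{L^p}\le Cy^\alpha$. For independent $\xi_U$ and any constants $c_U$, Rosenthal's inequality gives
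\[
 \Big\|\sum_U(\xi_U-\bE\xi_U)\Big\|_{L^p}\le C\max_{m\in\{2,p\}}\Big(\sum_U\bE|\xi_U-c_U|^m\Big)^{1/m}.
\]
The $m$th moments of the terms of $S_2$ add up to at most $Cy^{\alpha(m-1)}\Phi_\beta(y)$, by \eqref{eq:etamom}. So $\|S_2-\bE S_2\|_{L^p}\le C\sigma y^{\alpha/2}$.

We estimate $S_1$ in two ways. Since $\phi_h\le h^\alpha$, \eqref{eq:mean} gives $\sum_U\bE\phi_h(L_U)^m\le h^{\alpha(m-1)}\Phi_\beta(h+y)$. Alternatively, take $c_U=e^{-q\sup U}\phi_h(|U|)$ and use \eqref{eq:phi} and \eqref{eq:L}. Together,
\[
 \|S_1-\bE S_1\|_{L^p}\le C\sigma\min\{h^{\alpha/2},h^{\alpha-1}y^{1/2}\}\le C\sigma y^{\alpha/4},
\]
where we use the first term if $h\le y^{1/2}$ and the second otherwise. Thus $S_0+S_1+S_2$ is within $C\sigma y^{\alpha/4}$ of $\Lambda^q_\beta(h+y)$ in $L^p$. For $q=0$ this sum equals $\Phi_{\beta^y}(h)$, which proves the second bound. The third follows from \eqref{eq:split} and the Cauchy--Schwarz inequality, using \eqref{eq:L} and the second bound with $2p$ in place of $p$.
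\end{proof}

Put $\bar\sigma(\beta)=1+\|\beta\|+\sup_{h>0}\Phi_\beta(h)$. Since $\Phi_\beta(h)\le\|\beta\|$ for $h\ge1$, this is finite on $\IB$, and it is bounded along $\rho_\alpha$-convergent sequences.

\begin{proposition}\label{prop:field}
Suppose that $\bar\sigma(\beta)\le a<\infty$, and let $q\in[0,1]$ and $T\ge2$. Then $\bP_\beta$-a.s.\ the field
\[
 Z^q(y,h)=\Lambda^q_{\beta^y}(h)-\Lambda^q_\beta(h+y),\qquad 0\le y\le T,\ 0<h\le1,
\]
extends to a H\"older function of exponent $\alpha/9$ on $[0,T]\times[0,1]$. The path $y\mapsto\beta^y$ is H\"older of the same exponent on $[0,T]$ under $d_H$. The expectations of both H\"older constants are bounded in terms of $\alpha,\theta,T,a$.
\end{proposition}

\begin{proof}
Write $Z=Z^q$, and let constants depend on $\alpha,\theta,p,T,a$. By Lemma \ref{lem:moments}, all moments of $\|\beta^y\|$ and $\Phi_{\beta^y}(h)$ are bounded uniformly in $y\le T$ and $h>0$. Apply the Markov property at time $y$ and Lemma \ref{lem:moments} again. For $\delta\le1$ and $h\le2$, this gives $\|d_H(\beta^{y+\delta},\beta^y)\|_{L^p}\le C\delta^{1/2}$ and
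\begin{equation}\label{eq:diag}
 \|Z(y+\delta,h)-Z(y,h+\delta)\|_{L^p}=\|\Lambda^q_{\beta^{y+\delta}}(h)-\Lambda^q_{\beta^y}(h+\delta)\|_{L^p}\le C\delta^{\alpha/4}.
\end{equation}
Now let $h,\delta\le1$ and $s=\min(y,\sqrt\delta)$. By \eqref{eq:diag}, used twice, $Z(y,h+\delta)-Z(y,h)$ differs in $L^p$ by at most $C\delta^{\alpha/8}$ from
\[
 Z(y-s,h+s+\delta)-Z(y-s,h+s).
\]
If $s=y$, this vanishes because $Z(0,\cdot)=0$. Otherwise $s=\sqrt\delta$, and by \eqref{eq:phi} its absolute value is at most
\[
 \int_{h+s}^{h+s+\delta}\big(\Phi_{\beta^{y-s}}(v)+\Phi_\beta(v)\big)\frac{dv}{v},
\]
which has $L^p$-norm at most $C\sqrt\delta$. Combining this with \eqref{eq:diag}, we find that for every $p$,
\[
 \|Z(y,h)-Z(y',h')\|_{L^p}\le C\big(|y-y'|+|h-h'|\big)^{\alpha/8}.
\]
So $Z$ extends in $L^p$ to $h=0$. Kolmogorov's criterion \cite[Theorem I.2.1]{RY}, with $p$ large, gives H\"older versions of $Z$ and of the path with the stated bounds. The path is already $d_H$-continuous, and so $Z$ is continuous on $\{h>0\}$ by Lemma \ref{lem:counts}(i). Hence the versions agree with them a.s.
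\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
(a) Let $\beta\in\IB$. Then $\Lambda^q_\beta$ is continuous on $[0,\infty)$. By Proposition \ref{prop:field}, a.s.\ and for all $q=q_i$, the function
\begin{equation}\label{eq:decomp}
 \Lambda^q_{\beta^y}(h)=\Lambda^q_\beta(h+y)+Z^q(y,h)
\end{equation}
extends continuously to $(y,h)\in[0,\infty)\times[0,1]$. So, simultaneously for all $y$, the measures $\mu^h_{\beta^y}$ converge weakly as $h\downarrow0$, which means that $\beta^y\in\IB$. The path is $\rho_\alpha$-continuous by Lemma \ref{lem:rho}. For general $\beta\in\IH$, use Lemma \ref{lem:tv} and the Markov property at the times $1/n$.

(b) The hypothesis implies that every $\Lambda^q_{\beta^y}(0)$ converges a.s.\ as $y\downarrow0$. The case $q=0$ and \eqref{eq:cheb} give $\limsup_{y\downarrow0}\Phi_\beta(y)<\infty$, so $\bar\sigma(\beta)<\infty$. By Proposition \ref{prop:field}, $\Lambda^q_\beta(y)=\Lambda^q_{\beta^y}(0)-Z^q(y,0)$ converges as $y\downarrow0$. Thus $\mu_\beta^y$ converges weakly, and $\beta\in\IB$.

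(c) Assume (1). Then $\bar\sigma(\beta_n)$ is bounded, and each $\Lambda^{q_i}_{\beta_n}$ converges to $\Lambda^{q_i}_\beta$ uniformly on $[0,2]$, by Lemmas \ref{lem:rho} and \ref{lem:counts}(i). By Proposition \ref{prop:field} and \eqref{eq:decomp}, for each $\e>0$ there is $\delta>0$ such that
\[
 \bP_\gamma\Big(\sup_{y\le\delta}\tilde\rho(\beta^y,\beta)>\e\Big)<\e\qquad\text{for $\gamma=\beta$, and for $\gamma=\beta_n$ with $n$ large.}
\]
By Lemma \ref{lem:tv} and the Markov property, the processes started from $\beta_n$ and $\beta$ can be coupled so that they agree from time $\delta$ on, with probability tending to $1$. So for large $n$ they stay within $\tilde\rho$-distance $2\e$ at all times, with probability at least $1-3\e$. The topology of locally uniform convergence of paths depends only on the topology of the state space. Hence (2) follows from Lemma \ref{lem:rho}.

Since $d_\alpha\le\rho_\alpha$, (2) implies (3). Assume (3). Evaluating at time $0$ gives $d_\alpha(\beta_n,\beta)\to0$. For each $q$, the laws of $(\Lambda^q_{\beta^y}(0),\,y\le1)$ under $\bP_{\beta_n}$ converge, so they are tight in $C[0,1]$. The case $q=0$ and \eqref{eq:cheb} show that $\bar\sigma(\beta_n)$ is bounded. By Proposition \ref{prop:field}, the laws of $Z^q(\cdot,0)$ are then also tight in $C[0,1]$. By \eqref{eq:decomp} with $h=0$, the deterministic functions $\Lambda^q_{\beta_n}$ form a relatively compact set in $C[0,1]$. They converge pointwise to $\Lambda^q_\beta$ on $(0,1]$, and hence uniformly. Now (1) follows from Lemma \ref{lem:rho}.
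\end{proof}

\end{document}
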